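\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\AGL}{AGL}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}\DeclareMathOperator{\diag}{diag}
\newcommand{\PO}{\mathrm P\Omega}
\newcommand{\F}{\mathbb F}
\newcommand{\tS}{\widetilde S}
\newcommand{\gen}[1]{\langle #1\rangle}
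\newcommand{\step}[2]{\par\smallskip\noindent\textbf{Step #1.} \emph{#2}\par\noindent}

\title{Ordinary $G$-permutable subgroups of almost simple groups\\ and of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgroup of a finite group $G$ is (ordinary) $G$-permutable if it permutes with some conjugate of each subgroup of $G$. Zhang recently listed these subgroups for simple $G$. We extend the list to almost simple groups. Exactly four new families of core-free examples appear. They are cyclic of orders $2$, $3$, $4$ and $6$, and the socles are $\PSU_3(p)$, $\PSL_2(p^2)$ and $\PSL_2(p^3)$ for explicit primes $p$. For an arbitrary finite group $G$, we prove that the soluble residual of a $G$-permutable subgroup is normal in $G$. A core-free $G$-permutable subgroup is abelian of exponent dividing $12$ modulo the soluble radical of $G$, and $12$ is best possible.

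\noindent{\bf Keywords} almost simple groups, permutable subgroups, automorphisms of simple groups.

\noindent{\bf MSC} 20D05, 20D40, 20D45.
\end{abstract}

\section{Introduction}

All groups are finite, apart from the algebraic groups attached to groups of Lie type. We write $A_G$ for the core of $A$ in $G$, and $p$ is always a prime.

A subgroup that permutes with every subgroup is close to being normal. Ore \cite{Ore} showed that it is subnormal, and It\^o and Sz\'ep \cite{IS} showed that it is nilpotent modulo its core. Guo, Shum and Skiba \cite{GSS} studied a much weaker condition. A subgroup $A\le G$ is \emph{ordinary $G$-permutable}, or just \emph{$G$-permutable}, if for each $B\le G$ there is $x\in G$ such that $AB^x$ is a subgroup.

Problem 17.112(a) of the Kourovka Notebook \cite{KN} asks for the simple groups with a proper nontrivial subgroup of this kind. Galt and Tyutyanov settled the sporadic groups \cite{GT22}, the Suzuki groups \cite{GT23} and later $\PSL_2(q)$. Yang and Galt \cite{YG} settled the alternating groups of prime or large degree. In October 2026, Zhang gave the full answer.

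\begin{theorem}[Zhang {\cite[Theorem 1.2]{Zhang}}]\label{zhang}
Let $S$ be a nonabelian simple group and $1<A<S$. Then $A$ is $S$-permutable if and only if $A=\gen t$ has order $2$ and one of the following holds:
\begin{itemize}
\item[(a)] $S$ is $\PSL_2(q)$ with $q\not\equiv3\pmod4$, ${}^2B_2(q)$ or $J_1$;
\item[(b)] $S=\Sp_4(4)$ and $|C_S(t)|=256$;
\item[(c)] $S=\PSp_4(p)$ with $p\equiv1,13,17\pmod{24}$, and $t$ lifts to an element of $\Sp_4(p)$ with square $-I$.
\end{itemize}
\end{theorem}

This theorem does not apply directly to larger groups. If $S\unlhd G$ and $A$ is $G$-permutable, then we only know that $A\cap S$ permutes with a $G$-conjugate of each subgroup of $S$. The difference is real: $S_4<\PSL_3(2)$ permutes with an automorphic image of every subgroup. (For hereditary permutability the difficulty is absent \cite[\S2]{ZhangGT}.) The theorem also says nothing about outer automorphisms.

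\begin{problem}
Which core-free subgroups of almost simple groups $G$ are $G$-permutable? What replaces the It\^o--Sz\'ep theorem for $G$-permutable subgroups of an arbitrary group?
\end{problem}

We write $\phi$ for the field automorphism induced by $x\mapsto x^p$.

\begin{theorem}\label{main}
Let $S$ be a nonabelian simple group and $1\ne A\le\Aut(S)$ with $S\nleq A$. Then $A$ is $G$-permutable for some $G$ with $SA\le G\le\Aut(S)$ if and only if, up to conjugacy in $\Aut(S)$, one of the following holds.
\begin{itemize}
\item[(1)] $A\le S$, and $(S,A)$ is as in Theorem \ref{zhang}.
\item[(2)] $S=\PSU_3(p)$ with $p\equiv1\pmod{12}$, and $A=\gen\phi\cong C_2$.
\item[(3)] $S=\PSL_2(p^3)$ with $p\ne3$, and $A=\gen\phi\cong C_3$.
\item[(4)] $S=\PSL_2(p^2)$ with $p\equiv5,13,17\pmod{20}$, and $A=\gen{z\phi}\cong C_4$, where $z\in\PGL_2(p)$ has order $4$.
\item[(5)] $S=\PSL_2(p^3)$ with $p\not\equiv3\pmod4$, and $A=\gen{t\phi}\cong C_6$, where $t\in\PSL_2(p)$ has order $2$.
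\end{itemize}
In every case one can take $G=SA$.
\end{theorem}

\begin{theorem}\label{general}
Let $A$ be a $G$-permutable subgroup of a finite group $G$.
\begin{itemize}
\item[(1)] The soluble residual of $A$ is normal in $G$. Thus $A/A_G$ is soluble, and $A\unlhd G$ if $A$ is perfect.
\item[(2)] Suppose that $A_G=1$, and let $R$ be the soluble radical of $G$. Then $AR/R$ is abelian of exponent dividing $12$. It normalizes each simple factor of the socle of $G/R$ and induces on it a cyclic group of order $1,2,3,4$ or $6$. This group is trivial unless the factor is $\PSL_2(q)$, $\PSU_3(q)$, $\PSp_4(q)$, ${}^2B_2(q)$ or $J_1$.
\end{itemize}
\end{theorem}

Cases (3) and (4) of Theorem \ref{main} show that $12$ cannot be lowered. We do not determine all the groups $G>SA$ that are possible in Theorem \ref{main}.

We use Theorem \ref{zhang} and do not reprove it. To make it applicable, we show that the $S$-class of $A\cap S$ is invariant under $\Aut(S)$. Several devices are adapted from \cite{Zhang}: comparison with maximal subgroups and Singer elements, the count of eigenvalue multiplicities (Lemma 3.5 there), unipotent subgroups with small normalizer (Lemma 2.9), and a subgroup of a Singer normalizer with normalizer of odd order (Proposition 8.1). We need no further computer calculations.

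\section{Preliminaries}

In Sections 2--6, $S$ is a nonabelian simple group, identified with its group of inner automorphisms. We take standard facts on groups of Lie type from \cite{GLS,Wilson}, and data on small groups from \cite{Atlas}.

\subsection{Admissible subgroups}

\begin{definition}
A subgroup $A\le\Aut(S)$ is \emph{admissible} if $S\nleq A$ and $A$ permutes with an $\Aut(S)$-conjugate of each subgroup of $S$. To \emph{test} $A$ with $B\le S$ is to replace $A$ by an $\Aut(S)$-conjugate for which $AB$ is a subgroup. A subgroup of $S$ is \emph{stable} if all its $\Aut(S)$-conjugates are conjugate in $S$.
\end{definition}

In Sections 2--5, $A$ is admissible and $D=A\cap S$. We use the next lemma without comment.

\begin{lemma}
Let $B\le S$ be such that $AB$ is a subgroup.
\begin{itemize}
\item[(1)] $DB$ is a subgroup normalized by $A$. If $B$ is maximal in $S$, then $D\le B$ or $DB=S$.
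\item[(2)] If $D=1$, or if $|D|=2$ and $B$ has no subgroup of index $2$, then $A$ normalizes $B$.
\item[(3)] If $D$ is stable, then $D=1$ or $(S,D)$ is as in Theorem \ref{zhang}.
\end{itemize}
\end{lemma}
\begin{proof}
We have $DB=AB\cap S$, which gives (1). In (2), $B$ is $DB$ or $O^2(DB)$. By (1), $D$ is admissible, and a stable admissible subgroup is $S$-permutable.
\end{proof}

We quote two consequences of the classification of finite simple groups.

\begin{lemma}[Guralnick \cite{Gur}]\label{index}
Let $X\ne{}^2G_2(3)'$ be a simple group of Lie type in characteristic $p$, and let $H<X$ have $p$-power index. Then $(X,H)$ is one of
\[
(\PSL_2(5),A_4),\ (\PSL_2(7),S_4),\ (\PSL_2(11),A_5),\ (\PSL_3(2),7{:}3),\ (\PSL_4(2),A_7),\ (\PSp_4(3),2^4{:}A_5).
\]
\end{lemma}

\begin{lemma}[see {\cite[Theorem 1.2]{Jones}}]\label{degree}
Let $K\nleq\AGL_1(r)$ be transitive of prime degree $r\ge5$. A point stabilizer $H$ has trivial centre and a unique minimal normal subgroup $M$, and one of the following holds:
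\begin{itemize}
\item[(a)] $M=A_{r-1}$ with $r\ge7$;
\item[(b)] $r=11$ and $H=M=A_5$, or $(r,M)=(11,A_6)$ or $(23,M_{22})$;
\item[(c)] $r=(Q^d-1)/(Q-1)$ for a prime power $Q$, $K$ has socle $\PSL_d(Q)$, $M$ is elementary abelian and noncyclic of order $Q^{d-1}$, and $\GL_{d-1}(Q)\le H/M\le\Gamma\mathrm L_{d-1}(Q)$.
\end{itemize}
\end{lemma}

\subsection{Subspaces of finite fields}

Let $k$ be a field of order $p^n$. Subspaces of $k$ are taken over $\F_p$, and a plane is a subspace of dimension $2$. A \emph{semilinear map with companion} $\sigma\in\Aut(k)$ is a map $x\mapsto\lambda x^\sigma$ with $\lambda\ne0$.

\begin{lemma}\label{planes}
Suppose that $n\ge4$.
\begin{itemize}
\item[(1)] Some plane is invariant under no semilinear map whose companion has order at least $3$.
\item[(2)] If $|k|\ne16$, then some plane is invariant under no semilinear involution with nontrivial companion.
\item[(3)] If $p=2$, then there is a subspace $E$ such that no subspace containing $E$ with index at most $2$ is invariant under a semilinear map of order $3$ with nontrivial companion.
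\end{itemize}
\end{lemma}
\begin{proof}
If a semilinear map fixes the plane $\gen{x,x\theta}$, then $\theta^\sigma=g(\theta)$, where $g\in\PGL_2(p)$ is the M\"obius map given by its matrix on the plane. If $|\sigma|=m$, then after taking a power we may assume that $\theta^\sigma=\theta^{q_0}$ with $q_0=p^{n/m}$. For fixed $g$ the equation has at most $q_0+1$ solutions.

(1) If $k=\F_p(\theta)$, then only the identity of $\PGL_2(p)$ fixes $\theta$, so $|g|=m$. Fewer than $p^3-p^2$ elements $g$ have order at least $3$, and $n/m\le n-3$. So fewer than $(p^3-p^2)(p^{n-3}+1)\le p^n-p^{n-2}$ generators $\theta$ must be avoided. There are at least $p^n-p^{n-2}$ generators.

(2) If $\theta\notin\F_{q_0}$, then $g$ is one of the $p(p+1)/2$ involutions that fix a point of the projective line over $\F_p$. Since $q_0\ge p^2$ and $q_0\ne4$, we have $\frac12p(p+1)(q_0+1)<q_0^2-q_0$.

(3) Here $g^3=1$, so at most $(q_0-2)+2(q_0+1)=3q_0$ values $\theta\in k\setminus\F_2$ occur. If $q_0=4$, then at most $8$ occur, because the two elements of $\F_4\setminus\F_2$ have been counted three times. Hence less than $1/7$ of all planes are invariant under some map of the given kind. By averaging, some $3$-dimensional subspace $E'$ contains none of them. Let $E=E'^\perp$ with respect to the trace form. If $X\ge E$ is invariant under $x\mapsto\lambda x^\sigma$ and $|X:E|\le2$, then $X^\perp\le E'$ is invariant under $x\mapsto\lambda^{-1}x^\sigma$. It has dimension $2$ or $3$, so it contains an invariant plane, a contradiction.
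\end{proof}

\section{Alternating and sporadic groups}

\begin{proposition}\label{alt}
If $S=A_n$ with $n\ge7$, then $A=1$.
\end{proposition}
\begin{proof}
Test with the stabilizer of a $2$-set. Then $D$ fixes a $2$-set or is $2$-homogeneous. In the second case $D$ is primitive. Testing with a group generated by a $3$-cycle, we get $|S:D|\le3$ from Jordan's theorem, which is impossible. So $D$ commutes with a transposition. Hence $D$ is stable, and $D=1$.

It remains to find $B\le A_n$ with $N_{S_n}(B)\le A_n$. The groups $\PSL_3(2)$, $\AGL_3(2)$, $\mathrm{P\Gamma L}_2(8)$, $M_{11}$, $M_{12}$ and $\PSL_3(3)$, of degrees $7,8,9,11,12$ and $13$, consist of even permutations and are self-normalizing in the symmetric group. Let $B$ be the direct product of one of them with copies of $\AGL_3(2)$, acting on disjoint sets that cover all but at most one point. Then $N_{S_n}(B)$ is generated by $B$ and by interchanges of orbits of length $8$, which are even.
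\end{proof}

\begin{proposition}\label{spor}
If $S$ is sporadic or ${}^2F_4(2)'$ and $A\ne1$, then $S=J_1$ and $|A|=2$.
\end{proposition}
\begin{proof}
By Theorem \ref{zhang}, we may assume that $|\Out(S)|=2$. In the following table, $M$ is a maximal subgroup of $S$ centralized by an outer involution \cite{Atlas}, and $M$ is not a factor of a proper factorization of $S$ \cite[Table 6]{LPS}.
\[
\begin{array}{c|cccccccccc}
S&M_{22}&J_2&J_3&HS&McL&He&Suz&O'N&Fi_{22}&Fi_{24}'\\\hline
M&2^3{:}\PSL_3(2)&\PGL_2(7)&\PSL_2(17)&S_8&M_{11}&3.S_7&M_{12}{:}2&J_1&\Omega_8^+(2){:}S_3&Fi_{23}
\end{array}
\]
Testing with $M$ gives $D\le M$, so $D$ is stable.

The groups $HN$ and ${}^2F_4(2)'$ have no proper factorization, and $2^{1+4}{:}S_3$ is not a factor of $M_{12}$ \cite{LPS}. So in these three groups $D$ is not a factor, and $|D|$ divides the order of every maximal subgroup. Thus $|D|$ divides $2^7$, $8$ and $12$ respectively. Test with a subgroup $R$ of order $19$, $13$ and $11$ respectively. Then $R\unlhd DR$, and $N_S(R)$ is $19{:}9$, $13{:}6$ or $11{:}5$. So $D=1$, or $S={}^2F_4(2)'$ and $|D|=2$. The two involution classes of ${}^2F_4(2)'$ have different sizes, so $D$ is again stable.

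Hence $D=1$. If $S\ne J_2$, then the outer automorphism interchanges two classes of maximal subgroups. If $S=J_2$, then an outer automorphism normalizing a subgroup of order $5$ acts on it with order $4$. In both cases $A=1$.
\end{proof}

\section{Groups of Lie type: inner automorphisms}

In this section and the next, $S$ is of Lie type over $\F_q$, $q=p^f$, and $S\ne A_8,{}^2F_4(2)'$. We regard $A_5$, $A_6$, $\PSL_3(2)$, ${}^2G_2(3)'$, $G_2(2)'$ and $\PSp_4(3)$ as $\PSL_2(4)$, $\PSL_2(9)$, $\PSL_2(7)$, $\PSL_2(8)$, $\PSU_3(3)$ and $\PSU_4(2)$. Unless we say otherwise, orthogonal groups have dimension at least $7$, and even dimension if $p=2$.

Let $\tS=\mathbf G^F$ be the group of inner-diagonal automorphisms, where $\mathbf G$ is adjoint. Let $U$ be the standard Sylow $p$-subgroup of $S$. Let $\delta=2$ for types ${}^2A$, ${}^2D$, ${}^2E_6$, let $\delta=3$ for ${}^3D_4$, and let $\delta=1$ otherwise.

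\subsection{Parabolic subgroups and small cases}

\begin{lemma}\label{par}
After testing with $U$, we have $O^{p'}(P)\le DU\le P$ for a proper parabolic subgroup $P$. Every maximal parabolic subgroup has an $\Aut(S)$-conjugate that contains $D$.
\end{lemma}
\begin{proof}
By the Bruhat decomposition, the normal closure $K_0$ of $U$ in $DU$ is generated by conjugates of $U$ under elements of the Weyl group. So $N_S(U)$ normalizes $K_0$, and $K_0=O^{p'}(P)$ for the parabolic subgroup $P=K_0N_S(U)=N_S(K_0)$. Lemma \ref{index} gives $P\ne S$.

Now test with a maximal parabolic subgroup. The group $S$ is not a product of two proper parabolic subgroups, since the corresponding permutation characters of the Weyl group share the reflection character. The second assertion follows.
\end{proof}

The group $Y=O^{p'}(P/O_p(P))$ is a central product of groups $Y_i$ of Lie type. The image of $D$ meets each $Y_i$ in a subgroup of $p$-power index. This has the following consequence.
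\begin{equation}\label{cyc}
\text{If $D$ has a cyclic Hall $p'$-subgroup, then $P$ is a Borel subgroup, or $q=2$ and each $Y_i$ is $\SL_2(2)$.}
\end{equation}
Indeed, $Y_i$ then has a cyclic Hall $p'$-subgroup. So it is soluble by the Kegel--Wielandt theorem, and it is not $\SL_2(3)$, $\PSL_2(3)$ or $\SU_3(2)$.

\begin{lemma}\label{small}
If $S$ is $\PSL_2(q)$, $\PSL_3(4)$, $\PSL_6(2)$, $\PSU_4(2)$ or $\Omega_8^+(2)$, then $D$ is stable or $(S,D)=(\PSL_2(7),S_4)$.
\end{lemma}
\begin{proof}
Let $S=\PSL_2(q)$. For $q=7,11$, the conclusion $P\ne S$ in Lemma \ref{par} is to be read with the two exceptions $D=S_4$ and $D=A_5$ allowed by Lemma \ref{index}; under our conventions there are no others. The second fails the test with the maximal subgroup $D_{12}$. So assume that $D\le N_S(U)$. If $q=p$, then $D$ is determined up to conjugacy by its order, and is stable. Otherwise test with a nonsplit torus $T$. By Dickson's theorem there are three cases: $D\le N_S(T)$ and $|D|\le2$; $DT=S$ and $D$ is a Borel subgroup; or $q=9$ and $DT\cong A_5$. In the first two, $D$ is stable. The third is impossible, as $3^2{:}4$ has no subgroup of order $12$.

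Let $S=\PSL_3(4)$. No proper subgroup has order divisible by $35$, so $D$ lies in the maximal subgroup $3^2{:}Q_8$. This group has no subgroup of order $24$. Testing with a subgroup of order $7$ gives a subgroup of $\PSL_3(2)$, so $|D|\in\{1,3\}$. All elements of order $3$ are conjugate.

If $S=\PSL_6(2)$, then $D$ fixes a subspace of dimension $2$ or $4$. If $S=\PSU_4(2)$, then $D$ fixes a singular point. The maximal subgroup $\Sp_6(2)$, respectively $\Sp_4(2)$, is intransitive on such subspaces. So after a test it contains $D$, and $D$ commutes with a graph automorphism.

If $S=\Omega_8^+(2)$, then $D$ lies in the soluble maximal parabolic subgroup, so $5\nmid|D|$. Test with $G_2(2)$. Every larger subgroup has order divisible by $5$. So $D\le G_2(2)$, and $D$ commutes with a group $S_3$ of graph automorphisms.
\end{proof}

\subsection{The general case}

\begin{proposition}\label{stable}
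Either $D$ is stable or $(S,D)=(\PSL_2(7),S_4)$.
\end{proposition}
\begin{proof}
We may assume that $\Out(S)\ne1$ and that $S$ is not listed in Lemma \ref{small}. In particular $S\ne\Sp_{2m}(2),E_7(2)$. Define $e$ as follows.
\[
\begin{array}{c|cccc}
S&\PSL_n&\PSU_{n},\ n\text{ odd}&\PSU_n,\ n\text{ even}&\PSp_{2m},\ \Omega_{2m+1},\ \PO^-_{2m},\ \PO^+_{2m+2}\\\hline
e&n&2n&2n-2&2m
\end{array}
\]
\[
\begin{array}{c|cccccc}
S&{}^2B_2&G_2,\ {}^2G_2&E_6&{}^3D_4,\ F_4,\ {}^2F_4&{}^2E_6,\ E_7&E_8\\\hline
e&4&6&9&12&18&30
\end{array}
\]
By Zsigmondy's theorem there is a prime $r$ modulo which $p$ has order $fe$. Then $r>e$, and $r$ divides neither the order of the Weyl group of $\mathbf G$ nor that of a proper parabolic subgroup of $\tS$. The Sylow $r$-subgroups of $\tS$ are cyclic. If $R\le S$ has order $r$, then $T=C_S(R)$ is a maximal torus and $N_S(R)/T$ is cyclic.

For classical $S$, let $V$ be the natural module. We lift elements to linear maps without changing notation, and we lift $R$ to a group of order $r$. Then $V=V_1\oplus V_0$, where $V_1=[V,R]$ is irreducible, and $V_0=C_V(R)$ has dimension at most $2$ and contains no singular point. The dimension $n_1$ of $V_1$ is $e/2$ in the unitary case and $e$ otherwise. In the linear case all points count as singular.

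Test with $R$. Let $K=DR$, and let $N$ be the core of $D$ in $K$. By Lemma \ref{par}, $r\nmid|D|$.

\step{1}{We have $N\le T$.}
For each prime $\ell$, the group $R$ normalizes a Sylow $\ell$-subgroup $Q$ of $N$. If $\ell=p$, then $Q=1$ by the Borel--Tits theorem. Otherwise $Q$ lies in an $F$-stable Levi factor $\mathbf L$ of a proper $F$-stable parabolic subgroup. So $\mathbf C=C_{\mathbf G}(Q)^\circ$ contains $Z(\mathbf L)^\circ$ and is normalized by $R$.

If $\mathbf C$ is a torus, then $R$ acts on it through a section of the Weyl group, hence trivially. This gives $R\le\mathbf L$, which is false. So $p$ divides $|\mathbf C^F|$. By the Borel--Tits theorem, $R$ normalizes no Sylow $p$-subgroup of $\mathbf C^F$. Thus $r$ divides $|\mathbf C^F|$. As Sylow $r$-subgroups are cyclic, $R\le\mathbf C$, and so $Q\le T$.

\step{2}{We have $N=1$.}
Suppose that $1\ne t\in N$. First let $S$ be exceptional. Unless $S=E_7(q)$, or $S=G_2(q)$ with $q\equiv2\pmod3$, every prime divisor of $|T|$ is a primitive prime divisor of $q^e-1$. Then $(|T|,|D|)=1$, a contradiction.

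In the two remaining cases, $t$ lies in a maximal parabolic subgroup of each type. So $\mathbf C=C_{\mathbf G}(t)^\circ$ contains the split central torus of a Levi factor of each type. For $G_2(q)$, the group $\mathbf C$ is an anisotropic torus or has type ${}^2A_2$. It has at most one class of nontrivial split tori, a contradiction. For $E_7(q)$, no proper subsystem subgroup of semisimple rank $7$ has a finite form of order divisible by $r$. So $\mathbf C$ lies in a subgroup $E_6T_1$, where $T_1$ has $q+1$ rational points. Every split torus of $\mathbf C$ then lies in $E_6$, and so fixes a nonzero vector of the $56$-dimensional module. But the central torus of a Levi factor of type $E_6$ has weights $\pm1,\pm3$ on this module.

Now let $S$ be classical. We may assume that $D$ fixes a singular point. Then $t$ has an eigenvector in $V_1$, so it acts on $V_1$ as a scalar $\mu$. Hence $V_0\ne0$ and $\ker(t-\mu)=V_1$; if $\dim V_0=2$, this is because $t$ acts on $V_0$ as a rotation. If $W$ is a $t$-invariant totally singular subspace, then $(t-\mu)W\le W\cap V_0=0$, so $W\le V_1$. The Witt index of $V_1$ is smaller than that of $V$. So $D$ fixes no maximal totally singular subspace.

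By Lemma \ref{par}, this leaves only $S=\PO_8^+(q)$ with $q>2$. Here $D$ fixes a totally singular $2$-space, which lies in $V_1$. It also fixes $V_1$, since it normalizes $N$. So its composition factors on $V$ have dimension at most $2$. On the other hand, $O^{p'}(P)$ induces $\Omega(V')$ on a section $V'$ of plus type and dimension $4$ or $6$. By Lemma \ref{index}, a proper subgroup of $p$-power index in $\Omega(V')$ exists only if $\dim V'=4$ and $p$ is odd, and then it contains $Q_8\circ Q_8$. So $D$ is irreducible on $V'$, a contradiction.

\step{3}{$D$ is cyclic, normalizes $R$ and acts faithfully on it.}
By Step 2, $K$ is a transitive group of degree $r$ with point stabilizer $D$. Suppose that $K\nleq\AGL_1(r)$, and let $M$ be as in Lemma \ref{degree}.

First suppose that $M$ is a $p$-group. Then $r=(Q^d-1)/(Q-1)$ with $Q=p^g$. As $r$ is prime, $d$ is prime, $g$ is a power of $d$, and $p$ has order $gd$ modulo $r$. Hence $Q^d=q^e$ and $e$ is a power of $d$. The group $D$ has an element of order $Q^{d-1}-1=q^j-1$, where $j=e(d-1)/d$.
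\begin{itemize}
\item If $d=2$, then $p=2$ and this element generates a Hall $2'$-subgroup of $D$. By \eqref{cyc}, $q^{e/2}-1$ divides $q^\delta-1$, or $q=2$ and it divides $3(q^\delta-1)$. Either $\delta=1$ and $e\ge4$, or $\delta=2$ and $e\ge8$. So $(q,e)=(2,4)$, which has been excluded.
\item If $d$ is odd and $e>3$, then $S$ is $\PSL_e(q)$ or $E_6(q)$, and $j>(e+1)/2$. Let $s$ be a primitive prime divisor of $q^j-1$, or let $s=9$ if $(q,j)=(2,6)$. A parabolic subgroup of type $A_{(e-1)/2}A_{(e-3)/2}$, respectively $A_4A_1$, has no element of order $s$. This contradicts Lemma \ref{par}.
\item If $e=3$, then $D$ is a maximal parabolic subgroup of $S=\PSL_3(q)$. It fails the test with the monomial subgroup, which is irreducible and is intransitive on points and on lines.
\end{itemize}

Now suppose that $M$ is not a $p$-group. Then $D$ embeds in $P/O_p(P)$, and $Y\ne1$ because $D$ is nonabelian. Each $D\cap Y_i$ is a nontrivial normal subgroup of $D$, so it contains $M$. Also $Z(Y_i)\le Z(D)=1$. Thus $Y$ has a single factor and trivial centre. So $Y$ is simple or is $\SL_2(2)$, $\PSL_2(3)$ or $\Sp_4(2)$.

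We compare Lemmas \ref{index} and \ref{degree}. The case $D\cap Y=2^4{:}A_5$ does not occur, since $D/M$ is $\GL_4(2)$ or soluble when $|M|=16$. What remains is $M\in\{2^2,A_5,A_6\}$ and $r\le11$, with $Y$ of type $\PSL_2$ or $Y=\Sp_4(2)$. The last factor occurs only in $\Sp_{2m}(2)$, which is excluded, and in $F_4(2)$, where $r=13$.

Let $p$ be odd. A Levi factor of type $A_1$ has trivial centre only when it is $\Omega_3(q)$ in $\Omega_{2m+1}(q)$ or $\Omega_4^-(q)$ in $\PO^-_{2m+2}(q)$, where we now allow $m\ge2$. Then $D$ has one composition factor of dimension $3$ or $4$ on the orthogonal module, and all the others have dimension $1$. But $D$ fixes a maximal totally singular subspace, so factors of dimension greater than $2$ occur in dual pairs. This is a contradiction.

Let $p=2$. Then $D\cong Y=\SL_2(4)$ and $r=11$. So $S$ is $\PSU_5(2)$, $\PSU_6(2)$, $\PSL_5(4)$ or $\Omega_{10}^-(2)$. The first has a soluble maximal parabolic subgroup, contrary to Lemma \ref{par}. In the others, test with a subgroup of order $7$, $17$ and $17$ respectively. By Lemma \ref{degree} it normalizes $D$, and so it centralizes $D$. But its centralizer is abelian.

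\step{4}{$D$ is stable if $(|D|,|T|)=1$. Otherwise $S$ is classical or $E_7(q)$, and $D$ lies in a Borel subgroup.}
Subgroups of order $r$ are conjugate in $S$, and $N_S(R)/T$ is cyclic. So if $(|D|,|T|)=1$, then $D$ is stable by the Schur--Zassenhaus theorem. This covers $p$-groups. By Step 2 and \eqref{cyc}, it covers all exceptional groups other than $E_7(q)$.

For classical $S$, the group $D$ permutes the $n_1$ eigenlines of $R$ in $V_1\otimes\overline\F_p$ semiregularly. So $|D|$ divides $n_1$, and
\begin{equation}\label{eig}
\text{the eigenspaces of an element of $D$ of prime order $\ell$ have dimension at most }n_1/\ell+\dim V_0.
\end{equation}
Suppose that $P$ is not a Borel subgroup. By \eqref{cyc}, $q=2$ and $D$ contains an element of order $3$ from a Levi factor $\SL_2(2)$. This element has an eigenspace of codimension $2$ in the linear and unitary cases, and of codimension $4$ in the orthogonal case. By \eqref{eig}, $S$ is $\PSL_3(2)$, $\PSU_4(2)$ or $\Omega^+_8(2)$, all of which are excluded.

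\step{5}{If $D$ is a $p'$-group, then $D$ is stable.}
We may assume that $D$ lies in the standard maximally split torus of $\tS$. Then $D$ is normalized by this torus, by $\phi$ and, in the linear case, by the inverse transpose. The case $S=\Sp_4(2^f)$ is trivial, since there $|D|$ divides $4$. It remains to consider the graph automorphisms of $\PO^+_{2m}(q)$.

Test with the stabilizer $B$ of a nonsingular vector if $m>4$, and with $B=G_2(q)$ if $m=4$. The group $B$ is generated by elements of order $r$, and $|DB:B|<r$. So $B\unlhd DB$. If $m>4$, then $D$ fixes a nonsingular point and commutes with the reflection in it. If $m=4$, then $D\le N_S(B)=B$, so $D$ commutes with a group $S_3$ of graph automorphisms.

\step{6}{In the second case of Step 4, $D$ is a $p'$-group.}
Otherwise $|D|$ is not a prime power. Choose $a\in D$ of odd prime order $\ell$.

If $S=E_7(q)$, then $|D|$ divides $18$ and $\ell=3$. Test with a subgroup $R'$ whose order is a primitive prime divisor of $q^{14}-1$. Then $R'\unlhd DR'$. As $|N_S(R'):C_S(R')|=14$, the element $a$ lies in $C_S(R')$, whose order divides $q^7+1$. So $3\mid q+1$. But $a$ lies in a Borel subgroup, so $3\mid q(q-1)$.

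If $S$ is classical, then $n_1$ is not a prime power, and $n_1\ge6$. By Zsigmondy's theorem, some $R'\le S$ of prime order $s>n_1-2$ acts irreducibly on $V_2=[V,R']$, where $\dim V_2=n_1-2$. Test with $R'$. All Sylow subgroups of $DR'$ are cyclic, and $s$ is the largest prime divisor of its order. So $R'\unlhd DR'$. The group induced on $R'$ has order dividing $n_1-2$, so $a$ centralizes $R'$.

Since $a$ lies in a Borel subgroup, at most two of its eigenvalues lie outside the ground field. Hence $a$ is scalar on $V_2$, and \eqref{eig} gives $n_1-2\le n_1/3+\dim V_0$. This forces $S=\PO_8^+(q)$, with $V_2$ a full eigenspace of $a$. Every $a$-invariant subspace is then the sum of its intersections with $V_2$ and $V_2^\perp$, which both have minus type. So $a$ fixes no totally singular $4$-space, a contradiction.
\end{proof}

\section{Groups of Lie type: outer automorphisms}

In this section we assume that $A\ne D$. Since $S_4$ is self-normalizing in $\PGL_2(7)$, Proposition \ref{stable} shows that $D=1$ or $(S,D)$ is as in Theorem \ref{zhang}. Let $k=\F_{q^\delta}$, so that $\gen\phi\cong\Aut(k)$.

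Suppose that $S$ is not a Suzuki or Ree group. Let $U_j$ be the group of rational points of the product of the root subgroups of height at least $j$. Choose $u\in U$ with all simple root coordinates equal to $1$. For $\mu\in\F_p^*$, let $h(\mu)\in\tS$ be the torus element on which every simple root takes the value $\mu$. The elements of $uU_2$ are regular unipotent, so each lies in a unique Borel subgroup \cite{Steinberg}. Therefore
\begin{equation}\label{norm}
\text{if }HU_2=\gen uU_2,\text{ then }N_{\tS\gen\phi}(H)\subseteq U\,\{h(\mu):\mu\in\F_p^*\}\,\gen\phi .
\end{equation}

\subsection{Graph and diagonal automorphisms}

\begin{lemma}\label{diag}
If $D=1$, then $A\le\tS\gen\phi$ and $A\cap\tS=1$.
\end{lemma}
\begin{proof}
There is nothing to prove for the Suzuki and Ree groups. If $|\Aut(S):\tS\gen\phi|=2$, then test with a parabolic subgroup whose type is moved by the graph automorphism. For $\PO_8^+(q)$, take the parabolic subgroup whose Levi factor involves two outer nodes, and test with the product of its radical and one of the two factors $\SL_2(q)$. This gives $A\le\tS\gen\phi$.

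Test with $\gen u$. We have $h(\mu)^2=\prod_{\alpha>0}\alpha^\vee(\mu)\in S$, so $|A\cap\tS|\le2$ by \eqref{norm}. Suppose that $A\cap\tS=\gen t$ has order $2$. Then $p$ is odd, and $t$ is conjugate to $h(-1)\notin S$. Let $l$ be the rank of $\mathbf G$.

If $l\le2$, then $S$ is $\PSL_2(q)$ or $\PSp_4(q)$, with $q\equiv3\pmod4$ and $q\ge7$. The group $\PSL_2(q)$ has a dihedral subgroup $B$ of order $(q+1)/2$ whose normalizer in $\PGL_2(q)$ lies in $\PSL_2(q)$. This excludes the first case. In the second, test with the preimage of $B$ in $\Sp_2(q)\times1$. A similarity normalizing it fixes the first plane and has square determinant there. So its multiplier is a square, and its image lies in $S$, a contradiction.

Let $l\ge3$. The spaces $X=U/U_2$ and $Z=U_2/U_3$ have $\F_p$-dimensions $fl$ and $f(l-1)$. Since $p$ is odd, we can identify $U/U_3$ with $X\times Z$ so that
\[
(x,z)(x',z')=(x+x',\,z+z'+\tfrac12[x,x']),\qquad (x,z)^{h(-1)}=(-x,z).
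\]
Let $E\le X$ be spanned by the image of $u$ and by a vector with at least three distinct simple root coordinates. A vector of $E$ with all coordinates $\pm1$ has all coordinates equal. So $h(-1)$ is the only involution of the torus that fixes $E$.

Let $Z_0=[E,E]$, which has dimension at most $1$. For a linear map $\lambda:E\to Z/Z_0$, let $H_\lambda\le U$ be the preimage of $\{(x,z):x\in E,\ z+Z_0=\lambda(x)\}$. It is normalized by $h(-1)$ only if $\lambda=0$. The group $H_0$ has at most $|X/E|=p^{fl-2}$ conjugates under $U$. There are at least $p^{2f(l-1)-2}>p^{fl-2}$ maps $\lambda$. So some $H_\lambda$ is normalized by no $U$-conjugate of $h(-1)$. As $H_\lambda$ contains a regular unipotent element, no involution of $\tS$ normalizes it. This is a contradiction.
\end{proof}

\subsection{Field automorphisms}

\begin{proposition}\label{field}
$S$ is $\PSL_2(q)$ or $\PSU_3(q)$.
\end{proposition}
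\begin{proof}
Suppose not. First let $S={}^2B_2(q)$, and choose $\psi\in A\setminus S$ of odd order. Let $u\in C_U(\phi)$ have order $4$, and let $z\in Z(U)\cong k$ correspond to a generator of the field. Test with $H=\gen{u,z}$. Then $DH\le U$ and $D\le Z(U)$. As $\psi$ fixes $uZ(U)$, it lies in $U\gen\phi$. It centralizes $D\gen{u^2}$, which has index at most $2$ in $DH\cap Z(U)$. So $\psi$ fixes $z$, and $\psi\in S$, a contradiction.

For ${}^2F_4(q)$, test with the preimage in $U$ of the subgroup $H$ of the Levi factor ${}^2B_2(q)$. This preimage contains a regular unipotent element. So $A$ acts on the Levi quotient and normalizes $H$, and the same argument applies.

Next suppose that $|D|=2$. If $S=\Sp_4(4)$, then $A$ normalizes a maximal parabolic subgroup, so $A\le S\gen\phi$ and $|A|=4$. Also $A$ normalizes a subgroup of order $17$. An element of $S\phi$ acts on this subgroup as an odd power of $x\mapsto x^2$, so with order $8$. This is impossible.

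If $S=\PSp_4(p)$, then $A=\gen a$ is cyclic of order $4$ by \eqref{norm}. Test with a subgroup $R\le\Sp_2(p)\times1$ of odd prime order dividing $p+1$. Then $a^2$ centralizes $R$. A lift of $a^2$ with square $-I$ gives an element of order $4$ in $C_{\Sp_2(p)}(R)$. This group has order $p+1\equiv2\pmod4$, a contradiction.

Thus $D=1$, and Lemma \ref{diag} applies. There is an orbit of $\delta$ roots of height $2$. It gives a copy of $k$ in $U_2/U_3$, on which $h(\mu)\phi^j$ acts as $x\mapsto\mu^2x^{p^j}$. For ${}^2G_2(q)$, this statement and \eqref{norm} hold with $U_2=U'$, $U_3=Z(U)$ and $u\in C_U(\phi)$ of order $9$. Let $z\in U_2$ represent $\theta\in k$, and test with $H=\gen{u,z}U_3$. We have $H\cap U_2=\gen{u^p,z}U_3$. Here $u^p\in U_3$ if $p$ is odd, while all height $2$ coordinates of $u^2$ are $1$ if $p=2$. So the companion $\sigma\ne1$ of a nontrivial element of $A$ satisfies
\[
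\theta^\sigma\in\F_p\theta,\qquad\text{or}\qquad p=2,\quad U_2/U_3=k,\quad\theta^\sigma=\theta+1.
\]
Taking $\theta$ to generate $k^*$ excludes the first alternative. In the second, $\sigma^2=1$, and the equation has $|k|^{1/2}$ solutions. If $|k|>4$, then some generator of the field avoids both alternatives.

Hence $|k|=4$ and $|A|=2$, and $S$ is $\PSL_3(4)$, $\Sp_4(4)$, $G_2(4)$ or $\PSU_4(2)$. In the first three cases, test with a subgroup of order $5$, $17$ or $13$. An element of $\tS\phi$ acts on it as an odd power of $x\mapsto x^2$, so with order divisible by $4$. In the last case, test with $2^4{:}5$. Its normalizer in $\Aut(S)$ is $2^4{:}(5{:}4)$, all of whose involutions lie in $S$.
\end{proof}

\subsection{The groups $\PSL_2(q)$ and $\PSU_3(q)$}

\begin{proposition}\label{L2}
If $S=\PSL_2(q)$, then $A$ is as in {\rm(3)}, {\rm(4)} or {\rm(5)} of Theorem \ref{main}, or $q=27$ and $|A|=3$. In the last case $A$ is not $G$-permutable for any $G\ge SA$ in $\Aut(S)$.
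\end{proposition}
\begin{proof}
The group $A$ normalizes a Borel subgroup and a nonsplit torus. The normalizer of the latter in $\Aut(S)$ is $C_{q+1}\rtimes C_{2f}$, and $C_{q+1}$ acts regularly on the projective line. So $A$ embeds in $C_{2f}$. Thus $A$ is cyclic and $|A\cap\tS|=(2,|A|)$. By Lemma \ref{diag}, $A\cap\tS=D$. Let $m=|A:D|>1$.

Suppose that $q$ is odd or $D=1$. Then $A$ normalizes a conjugate of each subspace of $U=k$. If $m\ge3$, then $m=f=3$ by Lemma \ref{planes}(1). If $m=2$, then $A=\gen a$ has order $4$, $q$ is odd, and $a^2$ acts as $-1$ on any Sylow $p$-subgroup that it normalizes. Testing with $\F_p$ shows that $\F_p$ contains a square root $i$ of $-1$, and that $a^{\pm1}$ is conjugate to $x\mapsto ix^p$. Lemma \ref{planes}(2), applied to $ia$, gives $f=2$. If $p\equiv\pm1\pmod5$, then a subgroup $A_5\le\PSL_2(p)$ has normalizer $A_5\times\gen\phi$, which has no element of order $4$. So (4) holds.

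Suppose that $q$ is even and $|D|=2$. Then $A$ normalizes a split torus $T$. It embeds in $N_{\Aut(S)}(T)/T=C_2\times C_f$, with $D$ mapping onto the first factor. As $A$ is cyclic, $m$ is odd. Write $A=D\times\gen\psi$, and test with $E=\gen{1,\theta}\le U$, where $k=\F_2(\theta)$. Then $DE\le U$ has order at most $8$, so $\psi^3$ centralizes it. Hence $m=3$, and $f=3$ by Lemma \ref{planes}(3).

If $m=f=3$, then the subgroup of order $3$ in $A$ is conjugate to $\gen\phi$ \cite[Proposition 4.9.1]{GLS}. This gives (3), (5) or $q=27$. For $q=27$, a Sylow $3$-subgroup of $\Aut(S)$ is $C_3\wr C_3$. It is generated by any element of order $9$ together with any element of order $3$ outside $S$. So $A$ permutes with no cyclic subgroup of order $9$.
\end{proof}

\begin{proposition}\label{U3}
If $S=\PSU_3(q)$, then $|A|=2$. If moreover $A$ is $G$-permutable, where $SA\le G\le\Aut(S)$, then case {\rm(2)} of Theorem \ref{main} holds.
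\end{proposition}
\begin{proof}
Here $D=1$, so $A$ embeds in $\gen\phi$ by Lemma \ref{diag}. Test with the preimages of planes of $U/Z(U)=k$. By Lemma \ref{planes}(1) and (2), $A=\gen a$ has order $2$, and $q=p$ or $q=4$. Now suppose that every subgroup of $G$ is normalized by a $G$-conjugate of $a$.

Let $q=4$. The coset $Sa$ contains an element $g$ of order $8$, and we may assume that $a$ normalizes $\gen g$. Then $X=\gen{g,a}\cap S$ has order $8$, and we may assume that $X\le U$. For $v=ga\in X$, the element $vv^a=g^2$ has order $4$. So $X$ maps onto a plane of $U/Z(U)$ and has a unique involution. Squaring induces the norm $x\mapsto x^5$ from $U/Z(U)=\F_{16}$ to $Z(U)=\F_4$. Hence $\theta^5=(1+\theta)^5=1$ for some $\theta\in\F_{16}$. These equations imply that $\theta^2+\theta+1=0$, which contradicts $\theta^5=1$.

So $q=p$ is odd. If $p\equiv3\pmod4$, then $N_{\Aut(S)}(U)$ has semidihedral Sylow $2$-subgroups. Choose $g\in N_G(U)\setminus\tS$ of order $4$. The normalizer of $U\gen g$ has quaternion Sylow $2$-subgroups, so all its involutions lie in $S$. Thus $p\equiv1\pmod4$.

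Suppose that $p\equiv2\pmod3$, so that $\Out(S)\cong S_3$. The subgroups of order $p^2$ form three $S$-classes, which $\Out(S)$ permutes transitively. So $a$ interchanges two of them, and $G\ne SA$. Hence $G=\Aut(S)$. For a Singer torus $T$ of $S$, we have $N_G(T)/T\cong S_3\times C_3$. The preimage of a non-normal subgroup of order $3$ has normalizer of odd order, a contradiction.

So $p\equiv1\pmod{12}$. In this case all involutions of $\Aut(S)\setminus S$ are conjugate to $\phi$.
\end{proof}

We now drop the assumption $A\ne D$ and summarize Sections 3--5.

\begin{corollary}\label{adm}
Let $S$ be any nonabelian simple group and let $A\ne1$ be admissible. Then either $S=\PSL_2(7)$ and $A\cong S_4$, or $A$ is cyclic of order $2,3,4$ or $6$ and $|A\cap S|\le2$. Moreover, $S$ is $\PSL_2(q)$, $\PSU_3(q)$, $\PSp_4(q)$, ${}^2B_2(q)$ or $J_1$.
\end{corollary}

\section{The new examples}

In this section $G=SA$, and $B$ is an arbitrary subgroup of $G$ with $S\nleq B$. We may replace $B$ by a conjugate. We use the maximal subgroups of $S$ and $G$ listed in \cite[Tables 8.1, 8.2, 8.5, 8.6]{BHR}. If $B\le O\rtimes X$ and $(|O|,|X|)=1$, then after conjugation by an element of $O$ we have $B=(B\cap O)B_1$ with $B_1\le X$. We keep the notation $B_1$ for such a complement.

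\begin{proposition}\label{ex36}
In cases {\rm(3)} and {\rm(5)} of Theorem \ref{main}, $A$ is $G$-permutable.
\end{proposition}
\begin{proof}
We show that, after conjugation, $\phi$ normalizes $B$ and, if $p\not\equiv3\pmod4$, some involution of $C_S(\phi)=\PSL_2(p)$ normalizes $B\gen\phi$. This suffices, as those involutions are conjugate in $C_S(\phi)$. The group $B$ normalizes a torus or $U$, or $p\ge5$ and $B\le\PSL_2(p)\times\gen\phi$. In the last case the claim follows from Theorem \ref{zhang}.

Let $B\le N_G(T)=T\rtimes(\gen w\times\gen\phi)$, where $w$ inverts the cyclic torus $T$. Let $T_2$, $T_3$ and $O$ be the $2$-part, the $3$-part and the odd part of $T$.

If $B\nleq T\gen\phi$, then we may assume that a Sylow $2$-subgroup $Q$ of $B$ lies in $T_2\gen w$. It contains an involution inverting $T$. As $N_G(T)/O$ is nilpotent, $B=(B\cap O)N_B(Q)$. Also $N_B(Q)\le T_2\gen w\times\gen\phi$, because $C_O(Q)=1$. So $\phi$ normalizes $B$ and centralizes an involution of $B$.

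Let $B\le T\gen\phi$. If $B\nleq T$, then we may assume that $B=(B\cap T)\gen{x\phi}$ with $x\in T_3$. Since $|[T_3,\phi]|\le3$, the element $\phi$ normalizes $B$ if $3$ divides $|B\cap T|$. Otherwise $x\phi$ has order $3$. It is then $T$-conjugate to $\phi$, because $\phi$ acts nontrivially on $T_3$ when $T_3\ne1$. In all these cases, $w$ normalizes $B\gen\phi$.

Finally let $B=EB_1$, where $E\le U$, $B_1\le T\gen\phi$ and $T$ is split. If $E$ is $1$ or $U$, then apply the last paragraph to $B_1$. Otherwise $T$ is transitive on the subspaces of order $|E|$, so we may assume that $\phi$ fixes $E$. Then $B_1$ lies in the abelian group $(T\cap\F_p^*)\times\gen\phi$. So $\phi$ normalizes $B$. For the involution, take $x\mapsto-x$ if $p\equiv1\pmod4$, and $x\mapsto x+1$ if $p=2$ and $E\ne1$.
\end{proof}

\begin{proposition}\label{ex4}
In case {\rm(4)} of Theorem \ref{main}, $A$ is $G$-permutable.
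\end{proposition}
\begin{proof}
The split torus is $T=\F_p^*\times O$, where $|O|=(p+1)/2$ is odd, and we take $z\in\F_p^*$. We have $N_G(T)=O\rtimes X$ with $X=D_{2(p-1)}\times\gen\phi$. The group $X$ contains a Sylow $2$-subgroup of $G$, and $A$ is its only cyclic subgroup of order $4$ not contained in $S$. So it suffices to find any such subgroup of $G$ that permutes with $B$.

Let $B\le N_G(T)$. The element $z^2$ is central in $N_G(T)$, and $z\phi$ is central in $X$ modulo $z^2$. So $A$ normalizes $(B\cap O)B_1\gen{z^2}$, and $AB$ is a subgroup. The normalizer of a nonsplit torus is $C_{(p^2+1)/2}\rtimes C_4$, and each of its subgroups is normalized by a complement $C_4$.

Let $B=EB_1$ with $E\le U$ and $B_1\le O\rtimes(\F_p^*\times\gen\phi)$. If $E$ is $1$ or $U$, then an $O$-conjugate of $A$ normalizes $B$. The group $O$ has two regular orbits on the subgroups of order $p$ in $U$, represented by the two eigenspaces of $\phi$. So if $|E|=p$, then we may assume that $\phi$ fixes $E$. Then $B_1\le\F_p^*\times\gen\phi$, and $A$ normalizes $B$.

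Otherwise $B$ lies in $\PGL_2(p)\times C_2$ or, for $p\ne5$, in a maximal subgroup $S_5$, and $B$ normalizes no torus or Sylow $p$-subgroup of $S$. By Dickson's theorem and $p\not\equiv\pm1\pmod5$, the group $B$ is then normal in $\PGL_2(p)\times C_2$, in $S_4\times C_2$, in $S_5$ or in $S_4<S_5$. Each of these contains an element of order $4$ outside $S$.
\end{proof}

\begin{proposition}\label{ex2}
In case {\rm(2)} of Theorem \ref{main}, $A$ is $G$-permutable.
\end{proposition}
\begin{proof}
Here $S=\SU_3(p)$, and the involutions outside $S$ form a single class. We must show that one of them normalizes $B$, so we may assume that $B$ contains none. Take the Hermitian form with antidiagonal Gram matrix, and let $t=\diag(-1,1,-1)$. The group $B$ lies in the normalizer of a maximal torus, in $N_G(U)$, in $C_G(t)$, in $C_G(\phi)$ or in a subgroup $\PGL_2(7)$. The fourth case is trivial. In the fifth, $B$ is normal in $\PGL_2(7)$ or lies in $7{:}6$, $D_{12}$, $S_4$ or $D_{16}$. The first three of these normalize a maximal torus, and the last centralizes a conjugate of $t$.

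\step{1}{$B$ normalizes a maximal torus $T$.}
Write $N_G(T)=O\rtimes X$, where $O$ is the odd part of $T$. The orders of $O$ and $X$ are coprime, as $p\equiv1\pmod{12}$. If $|T|$ is $p^2-p+1$ or $(p+1)^2$, then $X$ is $C_6$ or $S_4\times C_2$. Its central involution is outer and inverts $O$, so it normalizes $(B\cap O)B_1$.

Otherwise $T=\{\diag(x,x^{p-1},x^{-p})\}$ is cyclic of order $p^2-1$, and $X$ is a $2$-group containing $\phi$. Since $p\equiv1\pmod4$, we have $[X,\phi]=\gen t$. So $\phi$ normalizes $B$ if $t\in B_1$. If $t\notin B_1$, then $B_1$ embeds in $N_G(T)/T\cong2^2$. It is then generated by involutions of $N_S(T)$. These have entries in $\F_p$, so they commute with $\phi$.

\step{2}{$B\le N_G(U)=U\rtimes T\gen\phi$.}
If $B\cap U$ is $1$, $Z(U)$ or $U$, then apply Step 1 to $B_1$; it gives a $T$-conjugate of $\phi$. Otherwise $W=(B\cap U)Z(U)$ has order $p^2$. The torus $T$ is regular on the nontrivial elements of $U/Z(U)$, so we may assume that $\phi$ inverts $W/Z(U)$. As $\phi$ inverts $Z(U)$, it inverts $W$. The stabilizer of $W$ in $T\gen\phi$ is $C_{p-1}\times\gen\phi$. So $\phi$ normalizes $B\cap U$ and centralizes $B_1$.

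\step{3}{$B\le C_G(t)$.}
Let $L=\SU_2(p)\unlhd C_G(t)$, and let $\iota=\diag(i,1,-i)\phi$ with $i^2=-1$. Then $\iota$ centralizes $L$, $\iota^2=t$, and
\[
C_G(t)/\gen t\cong\PGL_2(p)\times\Delta,
\]
where $\Delta$ is dihedral of order $p+1$ and contains the image of $\iota$ as a reflection. If the image $X$ of $B$ in $\PGL_2(p)$ normalizes a torus or a Sylow $p$-subgroup, then Step 1 or Step 2 applies.

Otherwise $X$ contains $A_4$. Since $3\nmid p+1$, the group $B$ contains the full preimage $Y$ of $O^2(X)$ in $L$. Now $B/Y\le C_2\times\Delta$, and $|\Delta|/2$ is odd. So some reflection of $\Delta$ normalizes $B/Y$, and we may assume that $\iota$ normalizes $B$. For $y\in Y$ of order $4$, the element $y\iota$ is an outer involution normalizing $B$.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
The listed subgroups are $SA$-permutable by Theorem \ref{zhang} and Propositions \ref{ex36}--\ref{ex2}.

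Conversely, let $A$ be $G$-permutable. Then $A$ is admissible. The subgroup $S_4$ of $\PSL_2(7)$ is not $\PSL_2(7)$-permutable by Theorem \ref{zhang}. It is not $\PGL_2(7)$-permutable either, since no outer involution normalizes it. So if $A\le S$, then (1) holds by Propositions \ref{alt}, \ref{spor} and \ref{stable}. If $A\nleq S$, then one of (2)--(5) holds by Propositions \ref{alt}, \ref{spor} and \ref{field}--\ref{U3}.
\end{proof}

\begin{lemma}\label{chief}
Let $A$ be $G$-permutable in a group $G$. Let $N=S_1\times\dots\times S_n$ be a nonabelian minimal normal subgroup of $G$, with simple factors $S_i\cong S$. If $N\nleq A$, then $A$ normalizes each $S_i$ and induces on it a cyclic admissible group.
\end{lemma}
\begin{proof}
Let $D=A\cap N$, let $\pi_i:N\to S_i$ be the projection, and let $D_i=\pi_i(D)$. If $B\le N$ and $AB^x$ is a subgroup, then $DB^x$ is a subgroup normalized by $A$. Choose $g_i\in G$ with $S_1^{g_i}=S_i$. For $H\le S_1$, let $H^*=\prod_iH^{g_i}$. Taking $B=H^*$ and projecting, we see that $D_i$ permutes with an $N_G(S_i)$-conjugate of each subgroup of $S_i$. By Corollary \ref{adm}, either $D_i=S_i$, or $|D_i|\le2$, or $S=\PSL_2(7)$ and $|D_i|=24$. In the last case $N_G(S_i)$ induces an outer automorphism on $S_i$, by Theorem \ref{zhang}.

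\step{1}{We have $|D_i|\le2$ for all $i$.}
Suppose that $|D_i|>2$. Choose a Sylow $2$-subgroup $P$ of $N$ such that $K=AN_G(P)$ is a subgroup. Then $G=KN$. The group $\pi_i(K\cap N)$ contains $D_i$ and $P\cap S_i$, and it is normalized by $N_K(S_i)$. So it equals $S_i$. As $K\cap S_i\ne1$, we get $S_i\le K$, and hence $K=G$. Thus $A$ is transitive on the Sylow $2$-subgroups of $N$.

It follows that $A$ normalizes no nontrivial $2$-subgroup of $N$, since such a subgroup would lie in every Sylow $2$-subgroup. As $A$ normalizes $O_2(\prod_jD_j)$, each $D_j$ is $1$ or $S_j$. Also $A$ normalizes some subgroup $DP^x$, and hence its projection on the product of the factors with $D_j=1$. So $D_j=S_j$ for all $j$.

Since $D\ne N$, some projection of $D$ on a product $S_j\times S_l$ is a full diagonal subgroup. It is maximal of index $|S|$. Taking $B=H^*$ with $|H|=2$, we find that it has index $2$ or $4$ in a larger subgroup. This is a contradiction.

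\step{2}{$A$ normalizes each $S_i$.}
By Frobenius' normal complement theorem, $S$ has a subgroup $L=Q\gen y$, where $Q=[Q,y]$ is a nontrivial $2$-group and $y$ is an $\ell$-element for an odd prime $\ell$. Fix an epimorphism $\chi:L\to\F_\ell$. Let $a=\lceil n/2\rceil$ and $b=\lfloor n/2\rfloor$, identify $N$ with $S^n$, and put
\[
B=\{(x_1,\dots,x_a,y_1,\dots,y_b)\in L^a\times\gen y^b:\ \chi(y_j)=\chi(x_1)+\dots+\chi(x_j)\text{ for all }j\}.
\]
Replacing $A$ by a conjugate, we may assume that $DB$ is a subgroup normalized by $A$. By Step 1, $O^2(\pi_i(DB))=\pi_i(B)$. So $A$ normalizes $M=L^a\times\gen y^b$ and permutes the first $a$ factors among themselves. As $D\cap M\le Q^a\le B$, it normalizes $DB\cap M=B$.

Hence $A$ acts monomially on $\F_\ell^a\oplus\F_\ell^b$ and preserves the graph of the linear map defining $B$. So it preserves the pattern of nonzero entries in the matrix of this map. Distinct rows of that matrix have distinct numbers of nonzero entries, and so do distinct columns. Thus $A$ fixes every factor.

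\step{3}{The group $A_i$ induced by $A$ on $S_i$ is admissible and cyclic.}
Taking $B=H^*$, we see that $A_i$ permutes with an $\Aut(S_i)$-conjugate of each subgroup of $S_i$. Taking $H$ of odd prime order and using Step 1, we see that $A_i$ normalizes a subgroup of order $\ell$ for every odd prime $\ell$ dividing $|S|$. So $S_i\nleq A_i$, and the exceptional case of Corollary \ref{adm} does not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(1) Let $H$ be the soluble residual of $A$, and let $N$ be a minimal normal subgroup of $G$. The group $AN/N$ is $G/N$-permutable, so $HN\unlhd G$ by induction on $|G|$. If $[N,H]=1$, then $H$ is $(HN)'$ or $C_{HN}(N)$, according as $N$ is abelian or not. So we may assume that $[N,H]\ne1$. Then $[N,H]=N$ if $N$ is abelian. Hence if $N\le A$, then $N\le H$ in either case, and $H\unlhd G$. So assume that $N\nleq A$. By Lemma \ref{chief}, $N$ is abelian.

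By Clifford's theorem, $N$ is a semisimple $H$-module with no trivial constituent, and $G$ permutes its submodules. Let $V_1,\dots,V_s$ be irreducible submodules representing the isomorphism types. Choose $0\ne v_i\in V_i$, and let $Y=\sum_i\operatorname{End}_H(N)v_i$. Every epimorphism $N\to V_i$ maps $Y$ onto $\operatorname{End}_H(V_i)v_i$. This is a nonzero proper subgroup of $V_i$, since the perfect group $H$ acts nontrivially on $V_i$. So $W<W+Y^x<N$ for every maximal submodule $W$ and every $x\in G$.

Choose $x$ such that $AY^x$ is a subgroup, and choose $W\ge A\cap N$. Then $A$ normalizes $(A\cap N)+Y^x$, so $W+Y^x$ is a submodule. This contradicts the maximality of $W$.

(2) By (1), $A$ is soluble. So $AR/R$ contains no minimal normal subgroup of $G/R$. It acts faithfully on the socle of $G/R$. The assertions now follow from Lemma \ref{chief} and Corollary \ref{adm}.
\end{proof}

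\end{document}
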